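# The first-order convergence law for preferential attachment holds exactly above degree exponent three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when affine preferential attachment graphs with $m\ge2$ edges per vertex obey the first-order convergence law. The law holds when the degree exponent exceeds 3, uniform attachment included. It fails when the exponent is at most 3, and in particular for the Barabási–Albert model. In that range some sentence has probability with lower limit 0 and upper limit 1, and asymptotic truth is undecidable. The results cover the sequential, classical and Bollobás–Riordan attachment rules.

## 1. Introduction

### 1.1 The models

Fix $m\ge1$ and $\gamma\in[0,1)$, and put $\chi=1-\gamma$ and $\kappa=\gamma/m$. We grow multigraphs $G_n$ on $[n]$. Each vertex $t\ge2$ has *slots* $(t,1),\dots,(t,m)$, filled in order. A slot is filled by choosing a *head* $u\le t$ and adding an edge $t\to u$ with *tail* $t$. If $u<t$, then $u$ is a *parent* of $t$ and $t$ is a *child* of $u$. We start either with $m$ edges $2\to1$, or with $m$ loops at 1 and arbitrary heads for the slots of 2. Counting loops twice in degrees, put

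$$Y_u(t)=\chi+\kappa(\deg_{G_t}(u)-m)\ge\chi .$$

We call $(G_n)$ an *affine attachment process with parameter $\gamma$* if there are constants $\theta\in\{0,1\}$ and $\nu_1,\dots,\nu_m\ge0$ such that, for $t\ge3$ and given all earlier slots,

$$\mathbb P\big((t,i)\text{ has head }u\big)=\frac{1+O(1/t)}{t}\times\begin{cases}Y_u(t-1)+\theta\kappa j,&u<t,\\ \nu_i+\kappa j,&u=t.\end{cases}\tag{1}$$

Here $j$ is the number of earlier slots of $t$ with head $u$, and the error term is uniform.

Attachment proportional to $\deg+\delta$, with $\delta>-m$, has $\gamma=m/(2m+\delta)$ and degree exponent $1+1/\gamma=3+\delta/m$. The following versions satisfy (1):

* the *sequential* model of [1], with $\theta=1$ and $\nu_i=0$;
* the *classical* model, whose $m$ heads are chosen independently, with $\theta=0$ and $\nu_i=0$;
* the *Bollobás–Riordan* model [2] and its extension to all $\delta$ in [7, Chapter 8], with $\theta=1$ and $\nu_i=i\chi/m$.

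Uniform attachment is $\gamma=0$, and the Barabási–Albert case is $\gamma=1/2$. The two models defined in [15], with mixing parameter $\alpha\in[0,1]$, satisfy (1) with $\gamma=(1-\alpha)/2$.

Sentences are first-order, in the language of adjacency and equality. They are evaluated in the simple undirected graph underlying $G_n$. The *convergence law* says that $\mathbb P(G_n\models\varphi)$ converges for every sentence $\varphi$.

### 1.2 Previous results

Kleinberg and Kleinberg [8] showed that the zero-one law fails for preferential attachment with $m\ge3$. Malyshkin and Zhukovskii proved a zero-one law for uniform and preferential attachment trees [11]. Convergence is known for sentences with at most $m-2$ variables in uniform attachment [12] and in a preferential attachment model [10]. It is known for all sentences in uniform attachment with bounded degrees [13]. The introduction of [13] records the convergence law for the Bollobás–Riordan model as open.

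The strongest previous statement is Özdemir's [15, Theorem 1.1]. It asserts the convergence law for the sequential model with $0\le\gamma\le1/2$, and [15] suggests that it extends to the classical model. I know of no earlier result on the full convergence law for $m\ge 2$ and $\gamma>1/2$, and of no earlier non-convergence result for these models.

### 1.3 The new result

**Theorem 1.** *Let $(G_n)$ be an affine attachment process with $m\ge2$.*

*(a) If $\gamma<1/2$, then $\mathbb P(G_n\models\varphi)$ converges for every sentence $\varphi$.*

*(b) If $\gamma\ge1/2$, there is a sentence $\varphi$ with*
$$\liminf_n\mathbb P(G_n\models\varphi)=0,\qquad\limsup_n\mathbb P(G_n\models\varphi)=1 .$$
*Moreover, no algorithm accepts every sentence whose probability tends to 1 and rejects every sentence whose probability tends to 0.*

Part (a) extends the convergence law from the sequential model to every process satisfying (1), including the classical model. Its proof uses no result of [15].

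Part (b) settles the remaining range and answers the question in [13] negatively. It also shows that **the case $\alpha=0$ of [15, Theorem 1.1] is false for $m\ge2$**. The argument there relies on the rarity of small subgraphs with two cycles (Section 4.3 of [15]). The series used to prove this converges only for $\chi>1/2$, whereas $\alpha=0$ gives $\chi=1/2$.

For $m=1$ without loops, the zero-one law holds for every $\gamma$ (Section 5). The sequential and classical models are therefore classified for all parameters.

**Sources of ideas.** Obtaining non-convergence from an interpreted arithmetic and the tower function follows Shelah and Spencer [16]. Large subdivided cliques in Barabási–Albert graphs were found in [3]. For (b) we need in addition to define prescribed structures exactly, and to exclude accidental small structures that appear maximal.

In (a), the division into trees, cycles and a kernel follows [9, 13], and saturated types adapt the "infinite face" of [15]. Lemmas 2 and 3 are versions of standard estimates [2, 6, 14]. Explicit neighbourhood densities, as in Lemma 7, are also used in [5].

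From logic we use Ehrenfeucht–Fraïssé games and the theorems of Gaifman and Trakhtenbrot [4]. Constants $c,C>0$ may change from line to line. "Whp" means with probability tending to 1.

## 2. Two moment estimates

Write $y^{[k]}=y(y+\kappa)\cdots(y+(k-1)\kappa)$. Let $T\ge2$. Let $F$ be a set of prescribed edges in distinct specified slots, all with tails greater than $T$. Let $k_u$ be the number of them with head $u$, and put

$$W_T(F)=\prod_{u\le T}Y_u(T)^{[k_u]}\prod_{u>T}\chi^{[k_u]}\prod_{(t\to u)\in F}\max(u,T)^{-\gamma}\,t^{-\chi}.$$

**Lemma 2.** *We have $\mathbb P(F\text{ present}\mid G_T)\le e^{C|F|^2}W_T(F)$. If $F$ has no loops or parallel edges and $T\ge C|F|$, this probability equals $e^{O(|F|^2/T)}W_T(F)$.*

*Proof.* Let $k_u(t)$ count the edges of $F$ with head $u$ and tail greater than $t$. Put
$$f_t=\mathbf 1\{\text{the edges of }F\text{ with tail}\le t\text{ are present}\}\prod_{u\le t}Y_u(t)^{[k_u(t)]}.$$
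Fix $t>T$. Suppose $i$ edges of $F$ have tail $t$, and $l$ edges have head $<t\le$ tail. We compare $\mathbb E[f_t\mid G_{t-1}]$ with
$$f_{t-1}\cdot\chi^{[k_t]}\,t^{-i}\Big(\frac t{t-1}\Big)^{\gamma l}.\tag{2}$$
The product of $f_T$ and all the deterministic factors in (2) is $W_T(F)$.

For the upper bound, insert the factor $\chi^{[k_t]}$ and expose the slots of $t$ one at a time. Update the $Y_u$ and the remaining counts $k_u$ after each slot. A slot hits $u<t$ with probability at most $(1+C/t)Y_u/t$, and makes a loop with probability $O(1/t)$.

* A slot outside $F$ that hits $u$ multiplies the product by $1+\kappa k_u/Y_u$. Its expected multiplier is at most $1+(1+C/t)\kappa l/t+Ck_t/t$.
* A slot of $F$ with head $u$ replaces $Y_u^{[k_u]}$ by $(Y_u+\kappa)^{[k_u-1]}=Y_u^{[k_u]}/Y_u$. Its expected multiplier is at most $(1+C/t)/t$, or $C/t$ for a loop.

So the ratio to (2) is at most $e^{C|F|/t^2}$ if $t$ is not a vertex of $F$. Otherwise it is at most $e^{C|F|/t}$, times $C$ for each prescribed loop at $t$.

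For the lower bound, first let $i=0$, and let $\Delta_u$ be the number of slots of $t$ that hit $u$. By convexity, the product over $u<t$ is multiplied by at least $1+\sum_{u<t}\kappa k_u(t)\Delta_u/Y_u(t-1)$. Also $\mathbb E[\Delta_u\mid G_{t-1}]\ge(1-C/t)mY_u(t-1)/t$. So the ratio to (2) is at least $e^{-C|F|^2/t^2}$.

If $i>0$, the prescribed heads are distinct, and are all chosen with probability at least $\prod_u(1-C/t)Y_u(t-1)/t$. The ratio is then at least $e^{-C|F|/t}$. Since $F$ has at most $2|F|$ vertices, multiplying over $t$ proves the lemma. ∎

Taking $T=2$ gives, for edge sets of bounded size,
$$\mathbb P(F\text{ present})\le C\prod_{(t\to u)\in F}u^{-\gamma}t^{-\chi}.\tag{3}$$

**Lemma 3.** *Let $\gamma>0$, $a>-\chi/\kappa$ and $s\ge\max(u,2)$. For $t\ge s$ put $Z_t=(s/t)^\gamma Y_u(t)/Y_u(s)$. Then*
$$\mathbb E[Z_t^a\mid G_s]\le C_a,\qquad\mathbb P\Big(\sup_{t\ge s}Z_t^a\ge y\Bigm|G_s\Big)\le C_a/y .$$

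*Proof.* The function $f(y)=\Gamma(y/\kappa+a)/\Gamma(y/\kappa)$ is of order $y^a$ on $[\chi,\infty)$. For integers $0\le\Delta\le m$,
$$\frac{f(y+\kappa\Delta)}{f(y)}=\prod_{i<\Delta}\Big(1+\frac{a\kappa}{y+i\kappa}\Big)=1+\frac{a\kappa\Delta}y+O\Big(\frac{\mathbf 1_{\Delta\ge2}}{y^2}\Big).$$
Condition on $G_{t-1}$, put $y=Y_u(t-1)$, and let $\Delta$ count the slots of $t$ that hit $u$. By (1), $\mathbb E\Delta=my/t+O(y/t^2)$ and $\mathbb P(\Delta\ge2)=O(y^2/t^2)$. The expected ratio is therefore $1+a\gamma/t+O(t^{-2})$. Hence $Z_t^a$ is within constant factors of a positive supermartingale started at 1. Both bounds follow. ∎

## 3. Non-convergence

In this section $m\ge2$ and $\gamma\ge1/2$. Put
$$r=6m,\qquad L=\sum_{t\le n}t^{-2\chi}\ge\log n,\qquad T=\lfloor L\rfloor,\qquad h=\lfloor(\log L)^{1/10}\rfloor .$$
The symbol $\Omega$ denotes a factor $e^{Ch^2}$, where $C$ may change. Note that $\Omega=L^{o(1/h)}$.

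Let $N(q)$ be the set of vertices $x\ne q$ having at least $r$ common neighbours with $q$. A common neighbour is either a child of both or a parent of $\max(q,x)$. Therefore
$$x\in N(q)\ \Longrightarrow\ q\text{ and }x\text{ have at least }5m\text{ common children}.\tag{4}$$
A tuple of vertices $(p,p_1,\dots,p_m)$ *codes* the family
$$\{N(q):q\sim p,\ q\notin\{p_1,\dots,p_m\}\}\setminus\{\emptyset\}.$$
First-order formulas can quantify over coded families, their members, and the elements of those members.

Put $a_0=\chi/(2\kappa)$ and $C_1=1+2/a_0$. Call $G_t$ *regular* if
$$h^{-1}x^{-C_1}\le Y_x(t)\,t^{-\gamma}\le h\,x^{-2/5}\qquad\text{for all }x\le t.$$

**Lemma 4.** *Whp $G_t$ is regular for all $t\ge2$.*

*Proof.* Apply Lemma 3 to $x$ with $s=\max(x,2)$. A failure of the upper bound requires $Z_t\ge chx^{1/10}$ for some $t$. With $a=20$, this has probability $O(h^{-20}x^{-2})$. A failure of the lower bound requires $Z_t^{-1}\ge chx^{C_1-1}$. With $a=-a_0$, this has probability $O(h^{-a_0}x^{-2})$. Sum over $x$. ∎

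### 3.1 Small families on early vertices are coded

Fix $\eta_0>0$ with
$$(1+C_1)r\eta_0\le\tfrac1{10},\qquad\eta_0\le\chi,\qquad(1+\eta_0)(2\gamma-1)<\gamma .$$

**Proposition 5.** *The following holds for all large $n$. Let $1\le s\le h$ and $\eta=\eta_0/s$. Let $\mathcal H$ be a family of nonempty sets of vertices with labels at most $L^\eta$, such that $\sum_{e\in\mathcal H}|e|\le s$. Given any regular $G_T$, the probability that $\mathcal H$ is not coded in $G_n$ is at most $L^{-\eta}$.*

*Proof.* All probabilities are conditional on $G_T$, and $W=W_T$. Put
$$Q=\lceil L^{(1+\eta)/\gamma}\rceil\ge L,\qquad\varepsilon=LQ^{-\gamma}\in[L^{-\eta}/2,\,L^{-\eta}].$$
We have $\sum_{3Q<t\le n}t^{-2\chi}\ge L/2$. For $\gamma=1/2$ this is because $\log Q=O(\log L)$. For $\gamma>1/2$ it is because $L\asymp n^{2\gamma-1}$, so that $Q=o(n)$.

Put $a_u=Y_u(T)T^{-\gamma}$ for $u\le T$, and $a_u=u^{-\gamma}$ for $u>T$. Regularity gives $\sum_ua_u^3=O(h^3)$. Call $a_ut^{-\chi}$ the *cost* of an edge $t\to u$. Adding an edge to a set of $O(h)$ edges multiplies $W$ by its cost times a factor between $c$ and $Ch$.

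A *gadget* $F$ consists of distinct vertices
$$p\in(Q,2Q],\qquad q_e\in(2Q,3Q],\qquad z_{e,x,i}\in(3Q,n]\qquad(e\in\mathcal H,\ x\in e,\ i\in[r])$$
and the following edges. The first slot of $q_e$ has head $p$. The first two slots of $z_{e,x,i}$ have heads $q_e$ and $x$, respectively. Let $X$ be the number of gadgets present, and let $\mu=\sum_FW(F)$.

*Step 1: many gadgets are present.* Sum the product of the costs over all labels. Up to constant factors, $p$ contributes $Q$, each $q_e$ contributes 1, and each $z_{e,x,i}$ contributes $\varepsilon a_x$. Hence
$$\mu\ge\Omega^{-1}Q\prod_{e}\prod_{x\in e}(\varepsilon a_x)^r\ge\Omega^{-1}QL^{-(1+C_1)r\eta_0}\ge QL^{-1/8}.$$
By Lemma 2, $\mathbb EX=(1+O(\Omega/L))\mu$.

Every $x\in\bigcup\mathcal H$ has $Y_x(T)\ge L^{1/4}$ by regularity. So if two gadgets share no vertex above $Q$, then
$$W(F\cup F')\le(1+\Omega L^{-1/4})W(F)W(F').$$

Suppose two compatible gadgets do share a vertex above $Q$. Following first slots shows that they share $p$. Their union then consists of one $p$, some $q$-vertices with one prescribed slot, and some $z$-vertices with two. There are at most $\Omega$ ways to overlap. Since $\varepsilon a_x\le h$, the same summation bounds the total weight of these pairs by $\Omega Q$.

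Thus $\operatorname{Var}X\le\Omega L^{-1/4}\mu^2+\Omega Q$, and Chebyshev's inequality gives
$$\mathbb P(X<\mu/2)\le L^{-1/5}.\tag{5}$$

*Step 2: few gadgets are spoiled.* Call the pairs $(q_e,x)$ with $x\in e$ *intended*. A present gadget is *spoiled* if some child $q$ of $p$ has three common children with a vertex $x\neq q$, and $(q,x)$ is not intended.

In an unspoiled gadget, (4) gives $N(q_e)=e$, and $N(q)=\emptyset$ for every other child $q$ of $p$. So $p$ together with its parents codes $\mathcal H$. (Pad the list of parents with $p$ if necessary.)

Fix $F$. A witness that $F$ is spoiled consists of edges $q\to p$, $z_i\to q$ and $z_i\to x$, for distinct $z_1,z_2,z_3$. Use edges of $F$ where available, and call the others *new*. There are boundedly many choices of slots for the new edges. Since $(q,x)$ is not intended, each $z_i$ is the tail of a new edge.

For fixed $q$ and $x$, sum over $z$ the product of the costs of the new edges among $z\to q$ and $z\to x$. The result is at most
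$$Lq^{-\gamma}a_x+Ch\,Q^{-\chi}a_x\mathbf 1_{q\le3Q}+Ch\,Q^{-\chi}q^{-\gamma}\mathbf 1_{x\in V(F)} .$$
The three terms correspond to both edges being new, only $z\to x$ being new, and only $z\to q$ being new. Since $Q^{-\chi}\le L^{-\eta}$, this is at most
$$\Omega L^{-\eta}(Q/q)^\gamma\big(a_x+\mathbf 1_{x\in V(F)}\big).$$
Cubing and summing over $x$ gives at most $\Omega L^{-3\eta}(Q/q)^{3\gamma}$.

There are at most $h$ choices $q=q_e$. For any other $q$ the edge $q\to p$ is new, and
$$\sum_{q>Q}Q^{-\gamma}q^{-\chi}(Q/q)^{3\gamma}=O(1).$$
By Lemma 2, the expected number of spoiled gadgets is therefore at most $\Omega L^{-3\eta}\mu$. Markov's inequality and (5) bound the probability of having no unspoiled gadget by $L^{-1/5}+\Omega L^{-3\eta}\le L^{-\eta}$. ∎

### 3.2 A small set $N(q)$ has mostly early vertices

**Lemma 6.** *Whp every $q$ with $|N(q)|\le h-2$ satisfies $\prod_{x\in N(q)}x\le L^{16}$.*

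*Proof.* By (3) and (4), the expected number of $q>L^7$ with $N(q)\ne\emptyset$ is at most
$$C\sum_{q>L^7}\sum_x(Lq^{-\gamma}x^{-\gamma})^3=O(L^{-1/2}).$$

Fix $q\le L^7$ and a set $X\not\ni q$ with $|X|\le h-2$. Choose $y\in[h]\setminus(X\cup\{q\})$. We show that $q$ is unlikely to gain many common children with late vertices of $X$ while gaining few with $y$.

For $t>\max(q,h)$, let $A_t$ be the event that $t$ is a child of both $q$ and $y$. Let $B_{t,x}$ be the event that $t$ is a child of both $q$ and $x$. If $G_{t-1}$ is regular, then (1) gives
$$\mathbb P(B_{t,x}\mid G_{t-1})\le g\,x^{-2/5}\,\mathbb P(A_t\mid G_{t-1}),\qquad g=Ch^{2+C_1}\ge1 .$$
Put $w_x=\max\{1,x^{2/5}/(2hg)\}$ and
$$\xi_t=2^{-\mathbf 1_{A_t}}\prod_{x\in X:\ B_{t,x}\text{ holds}}w_x^{1/m}.$$
The product has at most $m$ factors, so
$$\xi_t\le1-\tfrac12\mathbf 1_{A_t}+\sum_{x\in X}(w_x-1)\mathbf 1_{B_{t,x}} .$$
Thus $\mathbb E[\xi_t\mid G_{t-1}]\le1$ when $G_{t-1}$ is regular. The product of the $\xi_t$, stopped at the first irregular graph, is a supermartingale.

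Suppose all $G_t$ are regular and $N(q)=X$. Then fewer than $r$ of the events $A_t$ with $t\le n$ occur. If $w_x>1$ then $x>h$, so by (4) at least $5m$ of the events $B_{t,x}$ occur. The product at time $n$ is thus at least
$$2^{-r}\prod_{x\in X}w_x^5\ge\Omega^{-1}\prod_{x\in X}x^2 .$$
This has probability at most $\Omega\prod_{x\in X}x^{-2}$. Summing over $q\le L^7$ and over all $X$ with $\prod_{x\in X}x>L^{16}$ gives at most
$$\Omega L^7L^{-8}\prod_{x\ge1}(1+x^{-3/2})=o(1).$$
Lemma 4 completes the proof. ∎

### 3.3 Proof of Theorem 1(b)

Let $\operatorname{tw}(0)=1$ and $\operatorname{tw}(j+1)=2^{\operatorname{tw}(j)}$. Fix $j_0\ge2$ such that
$$16b^2/2^b\le\eta_0/(4b)\qquad\text{for all }b\ge\operatorname{tw}(j_0).\tag{6}$$

Let $j\ge j_0$, $b=\operatorname{tw}(j)$ and $M=2^b$. A *ruler of level $j$* consists of five coded families. The first is the family of nonempty initial segments of a linear order on a set $X$ of $M$ vertices. Identify $X$ with $\{1,\dots,M\}$ by this order. The other four consist, within this range, of

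* the pairs $\{i,2i\}$;
* the pairs $\{i,2^i\}$;
* the pairs $\{i,i+b\}$;
* the singletons $\{\operatorname{tw}(8i)\}$ with $i\ge0$, whose elements we call marked.

Being a ruler is a first-order property of the coding tuples. Indeed, the order orients each pair. The three partial functions are characterised by their values at 1 and the recursions
$$2(i+1)=2i+2,\qquad2^{i+1}=2\cdot2^i,\qquad(i+1)+b=(i+b)+1,$$
where $b$ is defined by $2^b=M$. The marked elements start at 1, and each next one is obtained by eight exponentiations. Finally we require that $M$ is obtained from the last marked element by some number $a<8$ of exponentiations, and that $b\ge\operatorname{tw}(j_0)$. Then $j+1\equiv a\pmod8$, so the level modulo 8 is also definable.

A *block* of a ruler is an interval $[i,i+b)$, including the last such interval of $b$ elements. Blocks are definable. A ruler is *beaten* if some coded family is a perfect matching between one of its blocks $B$ and a proper subset of a block $B'$ of some ruler, with $B\cap B'=\emptyset$. This is a first-order property too. A ruler of maximum level is never beaten.

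Let $J$ be the largest integer with $\operatorname{tw}(J+1)\le\sqrt h$.

**Claim.** *Whp a ruler of level $J$ exists, and every ruler of level less than $J$ is beaten.*

Apply Proposition 5 five times with $s=h$, noting that $h\le L^{\eta_0/h}$. Whp there is a ruler $\mathcal R$ of level $J$ on the first $\operatorname{tw}(J+1)$ vertices in their natural order.

Consider any ruler of level $j<J$, with $b=\operatorname{tw}(j)$. Its domain is a member of a coded family, hence a set $N(q)$, and has size $2^b\le h-2$. The domain splits into $2^b/b$ blocks. By Lemma 6, one of them, $B$, has all its labels at most $L^{16b/2^b}$.

Put $\eta=\eta_0/(2b)$. By (6), there are at most $L^{\eta/2}$ sets $B$ of $b$ such labels, and these labels are at most $L^\eta$. The domain of $\mathcal R$ has more than $b$ disjoint blocks. So for each such $B$ we can fix in advance a block $B'$ of $\mathcal R$ disjoint from $B$, and a matching of $B$ onto a proper subset of $B'$.

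By Proposition 5 with $s=2b$, the probability that one of these matchings is not coded is at most $L^{-\eta/2}\le L^{-\eta_0/(4h)}$. The sum over the at most $h$ levels $j$ tends to 0. This proves the claim.

Let $\varphi$ be the sentence

> there is an unbeaten ruler whose level is $0,1,2$ or $3$ modulo $8$.

Take $n=\operatorname{tw}(i)$ with $i$ large. Every ruler has level at most $i-1$. Also $\sqrt h\ge c\operatorname{tw}(i-2)^{1/20}\ge\operatorname{tw}(i-3)$, so $J\ge i-4$. Whp unbeaten rulers exist and all their levels lie in $[i-4,i-1]$. Hence $\mathbb P(G_n\models\varphi)$ tends to 1 along $i\equiv4\pmod 8$ and to 0 along $i\equiv0\pmod8$.

For the last assertion, let $\sigma$ be a sentence about graphs. Let $\sigma^*$ say that some coded family consists of the vertices (as singletons) and edges (as pairs) of a graph satisfying $\sigma$. If $\sigma$ has a finite model, then $\sigma^*$ holds whp by Lemma 4 and Proposition 5. Otherwise $\sigma^*$ fails in every finite graph. A separating algorithm would therefore decide whether a sentence holds in some finite graph. By Trakhtenbrot's theorem this problem is undecidable. ∎

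## 4. Convergence

### 4.1 Exact neighbourhoods

This subsection applies to all $m$ and $\gamma$.

A *pattern* consists of finite sets $U\subseteq V$ and a set $E$ of edges in distinct specified slots, with tails in $V$ and heads in $U$. It may also have *stems*. These are further slots of vertices of $V$ whose heads are prescribed vertices of $G_{t_0}$, for a given time $t_0$.

A *placement* labels $V$ injectively by elements of $(t_0,n]$, with no head larger than its tail. It *occurs* if the stems are present and the edges of $G_n$ with head in $U$ are exactly those of $E$. Placements differing by an automorphism give the same *occurrence*. Write $x_u=u/n$, and $x_e=t/n$ for an edge or stem $e$ with tail $t$.

When $\gamma=0$, put $y=1$. When $\gamma>0$, we only use stems to a single vertex $v$, and we thin them. Put $y=Y_v(t_0)/2$. For large $t_0$, a slot of $t>t_0$ chooses $v$ with some conditional probability $\pi\ge y/t$. If it does, *accept* it with probability $y/(t\pi)$, using independent randomness.

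**Lemma 7.** *Let $s=|V|$ and $t_0\ge Cs$. Given $G_{t_0}$, the probability that a placement occurs, with its stems accepted if $\gamma>0$, is*
$$e^{O(s^2/t_0)}\,\beta\prod_{u\in U}x_u^{m\chi}\prod_{e\in E}\frac{x_e^{\gamma-1}}n\prod_{\text{stems }e}\frac y{nx_e}.\tag{7}$$
*Here $\beta\ge0$ depends only on the pattern and the relative order of the labels, and is multiplicative over components. If there are no loops then $\beta>0$, and if in addition $\gamma=0$ then $\beta=1$.*

*Proof.* Multiply the conditional probabilities of the successive slots. As long as the requirements have been met, the values $Y_u(t)$ for $u\in U$ are determined by the placement. The edges of $E$ contribute their numerators in (1), whose product we call $\beta$, and factors $(1+O(1/t_0))/(nx_e)$. The stems contribute the last product in (7), with the same error.

Every other slot must avoid $U$. A slot of $t$ hits $U$ with probability $O(s/t)$. For $t\notin V$ this probability is $(1+O(1/t))\sum_{u\in U,\,u<t}Y_u(t-1)/t$. Up to an error $O(s^2/t_0)$, the logarithm of the product of the avoidance probabilities is therefore
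$$-\sum_{u\in U}\sum_{u<t\le n}\frac{mY_u(t-1)}t=m\chi\sum_{u\in U}\log x_u+\gamma\sum_{e\in E}\log x_e+O(s/t_0).\qquad∎$$

Take a fixed pattern with $\sigma$ stems, and $t_0=\lfloor n/A\rfloor$ with $A>1$ fixed. By (7), its expected number of occurrences is
$$O\big(y^\sigma n^{|V|-|E|-\sigma}\big).\tag{8}$$
This is the exact order for forests. If several placements occur, so does their union. For vertex-disjoint placements, the probabilities multiply up to a factor $1+O(1/n)$.

A finite rooted tree of depth at most $\rho$ is *$\rho$-admissible* if it can be oriented so that every vertex at depth less than $\rho$ has out-degree $m$.

**Lemma 8.** *Fix $j$ and a $\rho$-admissible tree. Whp $G_n$ has $j$ vertices at mutual distances greater than $2\rho$ whose $\rho$-balls are isomorphic to this tree.*

*Proof.* Take the pattern formed by $j$ disjoint oriented copies of the tree, with $U=V$ and $A=2$. Its number $X$ of occurrences has mean of order $n^j$. The union of two overlapping placements has at most $2j-1$ components. So (8) gives $\operatorname{Var}X=O(n^{2j-1})$, and $X>0$ whp. ∎

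### 4.2 Reduction to the neighbourhoods of cycles

For the rest of Section 4, let $m\ge2$ and $\gamma<1/2$, and fix a sentence $\varphi$.

By Gaifman's theorem, $\varphi$ is equivalent to a Boolean combination of sentences of the following form: there are $j$ vertices at mutual distances greater than $2\rho$ whose rooted $\rho$-balls satisfy a first-order formula $\psi$. Choose an even $R\ge2$ with $R\ge2\rho$ for all these radii.

Call a cycle *short* if its length is at most $R+1$. Loops and double edges count as cycles. Let $D$ be the set of vertices on short cycles, so that $1\in D$. Let $B$ be the subgraph induced on the vertices within distance $R$ of $D$.

If $\psi$ holds in some $\rho$-admissible tree, the corresponding sentence holds whp by Lemma 8. Otherwise every vertex satisfying $\psi$ is within distance $\rho$ of $D$, since all other vertices have admissible balls. The balls of such vertices, and all paths of length at most $2\rho$ between them, lie in $B$. Hence whp $\varphi$ is equivalent to a fixed sentence $\varphi'$ about the graph $B$ with the distinguished set $D$. Let $k\ge1$ bound the quantifier rank of $\varphi'$.

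Let $\mathcal E_T$ be the following event. Every connected subgraph of $\bigcup_nG_n$ with at most $10R+10$ vertices, minimum degree at least 2, and more edges than vertices is contained in $G_T$.

**Lemma 9.** *We have $\mathbb P(\mathcal E_T)\to1$ as $T\to\infty$. For $A\ge1$, the expected number of short cycles with largest label $t$ and smallest label at most $t/A$ is at most $CA^{-c}/t$.*

*Proof.* Let $F$ be connected, with minimum degree at least 2 and vertices $v_1<\dots<v_s$. For $j\ge2$ and $S=\{v_j,\dots,v_s\}$, put $b_j=|S|-e(S)-\chi\,e(S,S^c)$, where $e(\cdot)$ counts edges. Since $2|S|\le2e(S)+e(S,S^c)$, we have $b_j\le-c_0$, where $c_0=\chi-\frac12>0$. The product in (3) equals
$$\frac{v_1^{\,s-|F|}}{v_1\cdots v_s}\prod_{j\ge2}\Big(\frac{v_j}{v_{j-1}}\Big)^{b_j}\le\frac{v_1^{\,s-|F|}}{v_1\cdots v_s}\Big(\frac{v_1}{v_s}\Big)^{c_0}.$$
If $|F|>s$, this is at most $v_s^{-c_0}/(v_1\cdots v_s)$, which is summable over all labels. This proves the first assertion.

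For a cycle with $s\ge2$, the required sum is at most
$$\frac Ct\sum_{v\le t/A}\frac1v\Big(\frac vt\Big)^{c_0}\Big(\log\frac tv\Big)^{s-2}\le\frac{CA^{-c_0/2}}t .$$
For loops the bound follows from (1). ∎

Call a short cycle *late* if it has a vertex greater than $T$.

**Lemma 10.** *On $\mathcal E_T$, for $n\ge T$, the graph $B$ is obtained by hanging rooted trees on the vertices of a disjoint union of the late cycles and a graph $K\subseteq G_T$. The graph $K$, and the distances from its vertices to $D$, are determined by $G_T$.*

*Proof.* Take a breadth-first forest of $B$ rooted at $D$. For each edge outside the forest, form the subgraph consisting of that edge, the forest paths from its ends to $D$, and a short cycle through the endpoint of each path. This subgraph is connected and has minimum degree at least 2. So it is a single short cycle or lies in $G_T$.

Let $K$ be the union of these subgraphs other than the late cycles. A late cycle cannot meet a different such subgraph or another short cycle, since their union would violate $\mathcal E_T$. All remaining edges of $B$ are forest edges, and they form hanging trees.

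Finally, $K$ contains all short cycles of $G_T$ and a shortest path to $D$ from each of its vertices. So $K$ is the 2-core of the $R$-neighbourhood, in $G_T$, of the short cycles of $G_T$. ∎

### 4.3 Types of trees

Define the *$d$-type* of a rooted tree of depth at most $d$ recursively. There is one 0-type. The $(d+1)$-type records, for each $d$-type, the number of subtrees of that type rooted at neighbours of the root, capped at $k$.

For the tree hanging at $v$ we use $d=R-\operatorname{dist}(v,D)$. The *type of a late cycle* is the cyclic sequence of the $R$-types of its trees, up to symmetry.

Trees of the same type are equivalent in the $k$-round Ehrenfeucht–Fraïssé game. Winning strategies combine under gluing at roots and under disjoint unions. This gives the following.

> **(∗)** On $\mathcal E_T$, the truth of $\varphi'$ is determined by $G_T$, the types of the trees hanging on $K$, and the number of late cycles of each type, capped at $k$.

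A *$d$-branch* is a finite oriented rooted tree of depth at most $d$ in which the vertices at depth less than $d$ have out-degree $m$, except that the root has out-degree $m-1$ when $d\ge1$. A $d$-type is *feasible* if some $d$-branch has it.

The subtree at any non-root vertex $w$ of a hanging tree has feasible type. If the edge from $w$ towards the root is a slot of $w$, the subtree is a branch. Otherwise, follow out-edges from $w$ to the last level and reverse this path, which produces a branch.

We define sets $S_d$ of $d$-types. Call a $(d+1)$-type *saturated* if it takes the value $k$ on $S_d$ and the value 0 on infeasible $d$-types.

* If $\gamma>0$, let $S_d$ be the set of feasible $d$-types. There is then one saturated type at each depth.
* If $\gamma=0$, let $S_0$ consist of the 0-type, and let $S_{d+1}$ be the set of saturated $(d+1)$-types.

A *$d$-branch pattern at $v$* has a $d$-branch as its set $U$, and one stem, from the root to $v$. Its set $V\setminus U$ consists of any number of extra leaves pointing to vertices at depth $d$. For given $d$, the stem determines the occurrence.

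Call $v$ *$t$-rich* in $G_n$ if, for all $d<R$ and $\tau\in S_d$, there are at least $k$ occurrences of $d$-branch patterns of type $\tau$ at $v$ with all labels greater than $t$.

For $\gamma=0$ we also need a random tree $I_d(x,j)$, which is the uniform case of the Pólya-point tree of [1]. Its root has position $x\in(0,1)$ and $j\le m$ free slots. A vertex at position $z$ and depth less than $d$ independently receives:

* for each free slot, a parent at a uniform position in $(0,z)$, which has $m$ free slots;
* for each $i\in[m]$, children attached by their $i$th slot, at the points of a Poisson process of intensity $dw/w$ on $(z,1]$, each with $m-1$ free slots.

Vertices at depth $d$ receive children only. These last children form $V\setminus U$ and are ignored in the type. An outcome has density
$$\prod_{u\in U}x_u^m\prod_{e\in E}x_e^{-1}\tag{9}$$
in the non-root positions. This matches (7).

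**Lemma 11.** *Let $\gamma=0$. For each $d$ there are $c>0$ and a probability measure $\mu_d$ with support $S_d$ such that, for every $j$, the type of $I_d(x,j)$ has law $\mu_d+O(x^c)$.*

*Proof.* The case $d=0$ is trivial. Assume the statement for $d$, and let $p_\tau(w)$ be the probability that $I_d(w,m-1)$ has type $\tau$. It is positive exactly when $\tau$ is feasible. In $I_{d+1}(x,j)$, the numbers of children of the root with subtrees of the various types $\tau$ are independent Poisson variables with means $m\int_x^1p_\tau(w)\,dw/w$.

If $\tau\in S_d$, the mean is at least $c\log(1/x)-C$. The count is then at least $k$ with probability $1-O(x^{c'})$. If $\tau\notin S_d$, the mean is $\lambda_\tau-O(x^c)$, where $\lambda_\tau$ is finite, and is positive exactly when $\tau$ is feasible.

The parents of the root have positions below $x$. With probability $1-O(x^c)$ their subtrees have types in $S_d$, where the counts are already capped. So the law converges at a polynomial rate, and the limit is supported on exactly the saturated types. ∎

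**Lemma 12.** *If $v\le t$ and $2\le t\le n/2$, then $\mathbb P(v\text{ is not }t\text{-rich}\mid G_t)\le C(t/n)^c$.*

*Proof.* It suffices to treat one $d<R$ and one $\tau\in S_d$, for large $n$.

*Case $\gamma>0$.* Fix a $d$-branch pattern of type $\tau$ at $v$, and condition on $G_{t_0}$ with $t_0=\lfloor n/2\rfloor$. Let $X$ count its occurrences with accepted stem. Then $\mathbb EX\asymp y$. Two distinct overlapping occurrences form a connected pattern with two stems, so (8) gives $\operatorname{Var}X=O(y+y^2/n)=O(y)$. Hence
$$\mathbb P(X<k\mid G_{t_0})\le C/Y_v(t_0).$$
Since $Y_v\ge\chi$, Lemma 3 with a small negative exponent gives $\mathbb E[1/Y_v(t_0)\mid G_t]\le C(t/n)^c$.

*Case $\gamma=0$.* Put $t_0=\max(t,\lceil n^{0.9}\rceil)$, $x_0=t_0/n$ and $t_1=\lceil\sqrt{t_0n}\rceil$. Build a random forest as follows. For each slot number, place stems to $v$ at the points $x$ of a Poisson process of intensity $dx/x$ on $(t_1/n,1]$. Give each stem an independent copy of $I_d(x,m-1)$. Outside an event of probability $O(x_0^c)$, this forest has three properties.

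1. *At least $k$ of its trees have type $\tau$.* By Lemma 11, their number is Poisson with mean at least $c\log(1/x_0)-C$.

2. *All positions exceed $x_0$, and there are at most $s=x_0^{-1/2}\le n^{0.05}$ vertices.* For a vertex at $z$, the expected sum of $w^{-1/2}$ over the positions $w$ of the neighbours it generates is at most $4mz^{-1/2}$. Hence $\mathbb E\sum_ux_u^{-1/2}\le Cx_0^{-1/4}$. By Markov's inequality, the sum is less than $x_0^{-1/2}$ with probability $1-O(x_0^{1/4})$.

3. *The labels $\lceil nx_u\rceil$ are distinct.* Process the vertices one at a time, stopping if property 2 fails. All densities and intensities used are at most $m/x_0$. So a label is repeated with probability $O(s^2/(nx_0^2))=O(n^{-0.7})$.

An outcome with these properties rounds to a placed pattern $P$. Let $\mathcal O_P$ be the event that $P$ occurs in $G_n$ and no other slot of a vertex in $(t_1,n]$ has head $v$. The proof of Lemma 7 gives $\mathbb P(\mathcal O_P\mid G_{t_0})$ as (7) times the further avoidance factor $(t_1/n)^m$.

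The density of the forest is the product of (9), the factors $1/x_e$ for the stems, and the same factor $(t_1/n)^m$. The positions that round to $P$ form a box of volume $n^{-|V|}$, on which the density varies by a factor $e^{O(s/t_0)}$. So $\mathbb P(\mathcal O_P\mid G_{t_0})$ is at least $1-O(n^{-0.8})$ times the probability that the forest rounds to $P$.

The events $\mathcal O_P$ are disjoint, since $P$ can be read off $G_n$ by exploring from $v$. Each of them provides $k$ branches of type $\tau$. Summing over $P$ and using $x_0\le2(t/n)^{0.1}$ completes the proof. ∎

### 4.4 Recent cycles and branches

A *cycle pattern* is a connected pattern without stems that has exactly one cycle, which is short. Its set $U$ consists of the vertices within distance $R$ of the cycle, and every vertex at distance less than $R$ has all $m$ slots in $E$. On $\mathcal E_T$, the $R$-neighbourhood of a late cycle, with all edges pointing into it, is an occurrence of a cycle pattern. The pattern determines the type of the cycle.

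**Lemma 13.** *Fix $A>1$ and finitely many non-isomorphic cycle patterns. If $\gamma=0$, also allow finitely many non-isomorphic branch patterns at fixed vertices, with one value of $d$ for each vertex. Given $G_{\lfloor n/A\rfloor}$, their numbers of occurrences with labels in $(n/A,n]$ converge jointly to independent Poisson variables. The means do not depend on $G_{\lfloor n/A\rfloor}$, and the convergence is uniform in it.*

*Proof.* In each of these patterns, the number of edges and stems equals $|V|$. By (7), the expected count is asymptotic to a Riemann sum of a bounded, piecewise continuous function on $[1/A,1]^V$. So it converges.

In a joint factorial moment, the vertex-disjoint tuples contribute the product of these limits. Distinct occurrences have distinct cycles or stems. A connected union of two or more therefore has more edges and stems than vertices. By (8), overlapping tuples contribute $O(1/n)$. The method of moments applies. ∎

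### 4.5 Proof of Theorem 1(a)

Fix $\varepsilon>0$, and choose $T$ with $\mathbb P(\mathcal E_T)>1-\varepsilon$. All statements below about hanging trees are made on $\mathcal E_T$.

*Step 1: old parts are saturated.* Let $A\ge2$. Consider the short cycles that have largest label $t\le n/A$ and a vertex that is not $t$-rich. By Lemmas 9 and 12, their expected number is at most
$$\sum_{t\le n/A}\frac Ct\Big(\frac tn\Big)^c\le CA^{-c}.$$
If $\gamma=0$, the expected number of edges $w\to v$ with $v\le T<w\le n/A$ and $w$ not $w$-rich is likewise at most $CTA^{-c}$. Whp every vertex of $[T]$ is $T$-rich.

Choose $A$ large. Recall that all proper subtrees of hanging trees are feasible. With probability at least $1-\varepsilon-o(1)$, the following then hold:

* every late cycle in $G_{\lfloor n/A\rfloor}$ is saturated, meaning that all its trees are;
* the tree hanging at any $v\in K$ with $\operatorname{dist}(v,D)<R$ is saturated;
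* if $\gamma=0$, then in the tree at such a $v$, the subtree at each neighbour $w\le n/A$ of $v$ has type in $S_{d_v}$, where $d_v=R-\operatorname{dist}(v,D)-1$.

*Step 2: recent parts are bounded.* Call an occurrence *$A'$-bounded* if it has at most $A'$ vertices, all with labels above $n/A'$.

By Lemma 9, we can choose $A_1\ge A$ so that, with probability at least $1-\varepsilon$, every short cycle with a label above $n/A$ has all labels above $n/A_1$. Since $\gamma<1/2$,
$$\sum_{w\ge1}\min(u,w)^{-\gamma}\max(u,w)^{-\chi}\,w^{-1/2}\le Cu^{-1/2}.\tag{10}$$
Consider all paths of length at most $R+1$, including length 0, that start on a short cycle with labels above $n/A_1$ and use none of its edges. If $\gamma=0$, also consider those that start at the tail of an edge $w\to v$ with $v\le T$ and $w>n/A$, and do not use that edge.

Let $H$ be the sum of $(n/u)^{1/2}$ over all these paths, where $u$ is the last vertex of the path. By (3) and repeated use of (10), $\mathbb EH$ is bounded in $n$. Choose $A'$ so that $\mathbb P(H\ge\sqrt{A'})<\varepsilon$. If $H<\sqrt{A'}$, these paths reach fewer than $A'$ vertices, all above $n/A'$.

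On these events, every short cycle with a label above $n/A$ gives an $A'$-bounded occurrence of a cycle pattern. If $\gamma=0$, then whp every edge $w\to v$ with $w>n/A$, $v\in K$ and $d_v\ge0$ is also the stem of an $A'$-bounded $d_v$-branch pattern. Indeed, its neighbourhood is $A'$-bounded, and by (8) the expected number of such neighbourhoods that are not trees is $O(1/n)$.

*Step 3: saturated cycles are abundant.* If all $\nu_i=0$, there are no late loops, and we disregard length 1. Fix any remaining length $\ell\le R+1$ and a saturated cycle type $\sigma=(\sigma_1,\dots,\sigma_\ell)$. We show that there are at least $k$ late cycles of type $\sigma$, apart from the events already discarded and an event of probability $o(1)$.

Let $C_\ell$ have edges $i+1\to i$ for $i<\ell$ and $\ell\to1$, in fixed slots. For $\ell=1$, use a slot $i$ with $\nu_i>0$.

Suppose $\gamma>0$. Apply Lemma 13 with window $(n/2,n]$ to one cycle pattern built on $C_\ell$. For large $i$, given $G_{2^i}$, an $\ell$-cycle appears in $(2^i,2^{i+1}]$ with probability bounded below. So the number of $\ell$-cycles tends to infinity almost surely, and whp $G_{\lfloor n/A\rfloor}$ has $k$ late ones. By Step 1 they have type $\sigma$, which is the only saturated type of this length.

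Suppose $\gamma=0$. By Lemma 13, the number of $A''$-bounded occurrences of type $\sigma$ has a Poisson limit, with mean $\lambda(A'')$ say. Let $j_i$ be the number of slots of $i$ not used in $C_\ell$. By (7), (9) and monotone convergence,
$$\lim_{A''\to\infty}\lambda(A'')\ge c\int_{0<x_1<\dots<x_\ell<1}\ \prod_{e\in C_\ell}x_e^{-1}\prod_{i=1}^\ell\mathbb P\big(I_R(x_i,j_i)\text{ has type }\sigma_i\big)\,dx .$$
Over the ordered part of the cube $(2^{-a-1},2^{-a}]^\ell$, the first product has a positive integral independent of $a$. By Lemma 11, the second product tends to $\prod_i\mu_R(\sigma_i)>0$ there as $a\to\infty$. So the integral diverges, and the number of late cycles of type $\sigma$ tends to infinity in probability.

*Step 4: conclusion.* Let $\mathbf X_n$ list the numbers of $A'$-bounded occurrences of each cycle pattern. If $\gamma=0$, let it also list those of each $d_v$-branch pattern at each $v\in K$ with $d_v\ge0$. Outside an event of probability at most $4\varepsilon+o(1)$, the data in (∗) are determined by $G_T$ and $\mathbf X_n$, as follows.

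* The capped counts of saturated cycle types are constants, by Step 3.
* The counts of the other cycle types are read from $\mathbf X_n$, by Steps 1 and 2.
* If $\gamma>0$, each tree hanging on $K$ has the 0-type or the unique saturated type of its depth.
* If $\gamma=0$, the tree at $v\in K$ with $d_v\ge0$ has at least $k$ subtrees of each type in $S_{d_v}$. Its other subtree counts are read from $\mathbf X_n$, by Steps 1 and 2.

So the truth value of $\varphi$ agrees with a fixed function of $(G_T,\mathbf X_n)$ with probability at least $1-4\varepsilon-o(1)$. By Lemma 13, this pair converges in distribution on a countable discrete space. Hence
$$\limsup_n\mathbb P(G_n\models\varphi)-\liminf_n\mathbb P(G_n\models\varphi)\le8\varepsilon .$$
Since $\varepsilon$ was arbitrary, the limit exists. ∎

## 5. Trees

For completeness we treat $m=1$. For uniform attachment and the standard preferential attachment tree, a stronger result is in [11].

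**Proposition 14.** *If $m=1$ and the process has no loops, then for every $\gamma\in[0,1)$ every sentence has limiting probability 0 or 1.*

*Proof.* Here $G_n$ is a tree. Every finite rooted tree of depth exactly $\rho$ is $\rho$-admissible: orient it towards a vertex at depth $\rho$. By Lemma 8, whp $G_n$ has diameter at least $2\rho$, and then every $\rho$-ball has depth exactly $\rho$.

Consider one of the sentences in Gaifman's theorem. If its formula $\psi$ holds in some finite tree of depth exactly $\rho$, the sentence holds whp by Lemma 8. Otherwise it fails whp. ∎
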